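# Poisson traces on symmetric powers via commuting maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Schedler computed the Poisson traces on the symmetric powers of an affine symplectic variety by decomposing a holonomic D-module on the singular symmetric power. We give a short elementary proof. Its main point is that a first integral of a Hamiltonian $f$ which depends polynomially on $f$ is a combination of powers of $f$. The theorem follows by applying this to the differential of a trace.

## 1. Introduction

Let $Y$ be a smooth affine symplectic variety over $\mathbb C$, and put $A=\mathcal O(Y)$ and $\xi_f=\{f,-\}$. We allow $Y$ to be disconnected. As is implicit in [ES1], its components have positive dimension.

A *trace* on a Poisson algebra $B$ is an element of $HP_0(B)^*$, where $HP_0(B)=B/\{B,B\}$. We have $\mathcal O(S^nY)=(A^{\otimes n})^{S_n}$, and we write $f_1\&\cdots\&f_n$ for the $S_n$-average of $f_1\otimes\cdots\otimes f_n$. Functionals on $\mathcal O(S^mY)$ and $\mathcal O(S^nY)$ are multiplied by restricting their tensor product to $\mathcal O(S^{m+n}Y)$.

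**Theorem 1** (Etingof–Schedler [ES1, Theorem 1.1.1]). *There is an isomorphism of graded algebras*
$$\operatorname{Sym}\big(HP_0(A)^*[t]\big)\xrightarrow{\ \sim\ }\bigoplus_{n\ge0}HP_0(\mathcal O(S^nY))^*$$
*sending the degree $m$ generator $\phi\,t^{m-1}$ to the functional $f_1\&\cdots\&f_m\mapsto\phi(f_1\cdots f_m)$.*

### The known proof

The proof in [ES1] determines the canonical D-module $M(S^nY)$ of [ES2]. It uses the holonomicity theorem of [ES2] and that paper's structure theorem for linear quotients. It then computes local multiplicities with the Darboux theorem, and excludes extensions between composition factors by an Ext calculation. The result is surveyed in [ES4, §7]. I know of no other proof. The direct argument in [ES1, Appendix B] concerns only a linear quotient singularity.

### What is new

We deduce Theorem 1 from a statement about $Y$ alone. A map between vector spaces is *homogeneous polynomial of degree $k$* if it is the restriction of a $k$-linear map to the diagonal. A *polynomial* map is a finite sum of such maps.

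Let $M$ be any $A$-module with a flat connection $\nabla$, not necessarily finitely generated. Write $\nabla_f$ for $\nabla_{\xi_f}$ and $M^\nabla$ for the space of horizontal elements. Call $\Phi:A\to M$ *commuting* if $\nabla_f\Phi(f)=0$ for every $f\in A$.

**Theorem 2.**

(a) *Every commuting homogeneous polynomial map $\Phi:A\to M$ of degree $k$ has the form*
$$\Phi(f)=\sum_{j=0}^k f^jQ_j(f),$$
*where $Q_j:A\to M^\nabla$ is homogeneous polynomial of degree $k-j$.*

(b) *If finitely many polynomial maps $Q_j:A\to M^\nabla$ satisfy $\sum_j f^jQ_j(f)=0$ for all $f$, then they all vanish.*

Theorem 2 and the resulting proof of Theorem 1 are, to my knowledge, new. Sections 2 and 3 contain the whole proof. It uses no D-modules on singular varieties, stratifications, holonomicity or Ext groups. It does not use the Darboux theorem or any result of [ES1] or [ES2]. Beyond elementary algebra and calculus, we need three classical facts.

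* **(F1)** On a smooth complex variety, a coherent module with flat connection is a vector bundle [HTT, Theorem 1.4.10], and it has local horizontal holomorphic frames (Frobenius).
* **(F2)** Sections of a vector bundle on a smooth variety extend across closed subsets of codimension at least two (Hartogs).
* **(F3)** The algebraic de Rham cohomology of a smooth complex variety is finite-dimensional [Gr].

Section 4 shows that the two companion theorems of [ES1], including the decomposition of $M(S^nY)$, follow in turn from Theorem 1.

### Credits

Viewing traces as invariant polynomials on $A$ is an idea of [ES3, §1.3]. Extension across codimension two in a space of Hamiltonians is also used in [ES1] and [ES3]. Theorem 2 is a Poisson analogue of the theorems on commuting maps of prime rings due to Brešar [Br] and Lee, Lin, Wang and Wong [LLWW]. Lemma 3 adapts the classical argument that the Killing tensor equation has finite type.

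## 2. Theorem 2 implies Theorem 1

**Traces as polynomials.** The tensors $f^{\otimes n}$ span $\mathcal O(S^nY)$. We identify a functional $\tau$ on this space with the degree $n$ polynomial $P(f)=\tau(f^{\otimes n})$ on $A$. The product of functionals becomes the product of polynomials. A product of traces is a trace, because
$$\{a\otimes b,a'\otimes b'\}=\{a,a'\}\otimes bb'+aa'\otimes\{b,b'\}.$$

Hamiltonian fields generate the $A$-module of vector fields, and $\operatorname{div}(g\xi_h)=\{h,g\}$ for the symplectic volume. Hence $HP_0(A)$ is the sum of the top de Rham cohomology groups of the components of $Y$. By (F3), $HP_0(A)^*$ has a finite basis $(\phi_a)$. The map in Theorem 1 sends $\phi_at^{m-1}$ to the *moment*
$$\mu_{a,m}(f)=\phi_a(f^m),\qquad m\ge1 .$$
This is a trace, since multiplication $A^{\otimes m}\to A$ sends $\{f^{\otimes m},g^{\otimes m}\}$ to $m(fg)^{m-1}\{f,g\}=\frac1m\{f^m,g^m\}$.

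Write $i$ for the pair $(a,m)$. We must show that the $\mu_i$ are algebraically independent and generate all traces.

**The connection.** Make $M=A^*$ an $A$-module with connection by
$$(aT)(g)=T(ag),\qquad(\nabla_\xi T)(g)=-T(\operatorname{div}(g\xi)).$$
Then $(\nabla_hT)(g)=-T(\{h,g\})$. So $\nabla$ is flat by the Jacobi identity, and $M^\nabla=HP_0(A)^*$. The differential of a polynomial $P$ on $A$ is a polynomial map $f\mapsto dP_f\in M$, and
$$(d\mu_{a,m})_f=m f^{m-1}\phi_a .$$
Theorem 2 therefore says:

> $(\ast)$ The $d\mu_i$ are linearly independent over the ring of polynomials on $A$, and every commuting homogeneous polynomial map $A\to A^*$ lies in their span.

**Independence.** Suppose $R(\mu)=0$ is a nonzero polynomial relation of least degree. Then $\sum_i(\partial_iR)(\mu)\,d\mu_i=0$. By $(\ast)$, each $\partial_iR$ is also a relation, so it is zero by minimality. Thus $R$ is a nonzero constant, which is absurd.

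**Generation.** Put $(X_hP)(f)=dP_f(\{h,f\})$, and call $P$ *invariant* if $X_hP=0$ for all $h\in A$. Traces are invariant, because
$$\{n\,(h\&1\&\cdots\&1),f^{\otimes n}\}=\tfrac{d}{ds}\big|_{s=0}(f+s\{h,f\})^{\otimes n}.$$
We show by induction on $n$ that every invariant homogeneous polynomial $P$ of degree $n$ is a polynomial in the moments. The case $n=0$ is trivial.

We have $(\nabla_f\,dP_f)(h)=dP_f(\{h,f\})=0$, so $dP$ is commuting. By $(\ast)$,
$$dP_f(g)=\sum_iR_i(f)\,(d\mu_i)_f(g),\tag{1}$$
a finite sum in which the $R_i$ are homogeneous of degree less than $n$.

Replace $(f,g)$ in (1) by $(f+s\{h,f\},\,g+s\{h,g\})$ and differentiate at $s=0$. The derivative of $dP_f(g)$ is $d(X_hP)_f(g)=0$, and likewise for each $\mu_i$. This leaves $\sum_i(X_hR_i)\,d\mu_i=0$. By $(\ast)$ the $R_i$ are invariant, so by induction they are polynomials in the moments. Setting $g=f$ in (1) now gives
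$$nP=\sum_{a,m}m\,R_{a,m}\,\mu_{a,m}.\qquad\blacksquare$$

## 3. Proof of Theorem 2

The module $M$ is the direct sum of its restrictions to the components of $Y$. We may therefore assume that it is supported on one component $Y_0$, of dimension $d\ge2$. All points, bundles and forms below are on $Y_0$. The letter $U$ denotes a finite-dimensional subspace of $A$ that generates $A$ as an algebra. Every finite subset of $A$ lies in such a subspace.

### Uniqueness

Suppose that $\sum_jf^jQ_j(f)=0$ for all $f\in U$. Fix $f\in U$ nonconstant on $Y_0$. The horizontal elements $Q_j(f)$ generate a flat vector bundle, by (F1). In a local horizontal frame they are constant vectors, while $f$ takes infinitely many values. Hence they vanish locally, and so on all of $Y_0$. Such $f$ are dense in $U$, so $Q_j|_U=0$. This proves (b).

It also shows that it suffices to construct the $Q_j$ of (a) on each $U$, since the results will be compatible. From now on, $\Phi$ is as in (a).

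### The values of $\Phi$ lie in vector bundles

**Lemma 3.** *$\Phi(U)$ lies in a finitely generated $\nabla$-stable submodule $N\subset M$. By (F1), $N$ is a flat vector bundle.*

*Proof.* Let $N_r$ be the $A$-span of the elements $\nabla_{u_1}\cdots\nabla_{u_l}\Phi(g)$ with $0\le l\le r$ and $u_i,g\in U$. It is finitely generated. The $\xi_u$ with $u\in U$ generate all vector fields, so every vector field maps $N_r$ into $N_{r+1}$. Since $[\nabla_u,\nabla_g]=\nabla_{\{u,g\}}$, the operators $\nabla_u$ induce *commuting* operators $D_u$ of degree one on $\bigoplus_rN_r/N_{r-1}$.

For $u,g\in U$, write $\Phi(u+sg)=\sum_{j=0}^ks^jm_j$, so that $m_j\in N_0$ and $m_k=\Phi(g)$. The equation $\nabla_{u+sg}\Phi(u+sg)=0$ gives
$$D_um_0=0,\qquad D_um_j=-D_gm_{j-1}\quad(1\le j\le k).$$
Hence $D_u^{k+1}\Phi(g)=(-D_g)^kD_um_0=0$. Polarizing in $u$ gives $D_{u_0}\cdots D_{u_k}\Phi(g)=0$, that is, $N_{k+1}=N_k$. Take $N=N_k$. $\square$

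### A Hamiltonian with no extra integrals

Write a $d$-dimensional symplectic vector space as an orthogonal sum $\mathbb C^2\oplus E$. Use coordinates $x,y$ on $\mathbb C^2$ with $\{x,y\}=1$, and linear coordinates $w_1,\dots,w_{d-2}$ on $E$. Consider the form of degree $d$
$$c=xy\prod_{i=1}^{d-2}(x+y-w_i).$$

**Lemma 4.** *Every polynomial $F$ with $\{c,F\}=0$ lies in $\mathbb C[c]$.*

*Proof.* Let $\ell$ be a linear factor of $c$. Restricting $\{c,F\}=0$ to the hyperplane $\ell=0$ shows that $F$ is constant along the lines of direction $\xi_\ell$ in that hyperplane. For $\ell=x$ and $\ell=y$ this gives
$$F(0,y,w)=F(0,0,w)=F(x,0,w)=:G(w).$$

For $\ell=x+y-w_i$ we have $\xi_\ell=(-1,1,-v_i)$, where $v_i=\xi_{w_i}$. The $v_i$ form a basis of $E$, and $w_i(v_i)=0$. One of the lines in question joins $(w_i,0,w)$ to $(0,w_i,w-w_iv_i)$. So $G(w)=G(w-w_iv_i)$. Iterating, $G(w)=G(w-sw_iv_i)$ for all positive integers $s$, and hence for all $s\in\mathbb C$. Thus $\partial_{v_i}G=0$ for every $i$, and $G$ is constant.

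So $F=F(0)$ on $xy=0$. The same holds on the other hyperplanes, because each of their lines meets $y=0$. Therefore $F=F(0)+cF_1$, and $\{c,F_1\}=0$. Induct on the degree. $\square$

### From one Hamiltonian to all

**Lemma 5.** *For every $f\in A$, the element $W(f)=df\wedge\nabla\Phi(f)$ of $\Omega^2\otimes_AM$ is zero.*

*Proof.* At each point $z$, identify $T_zY$ symplectically with $\mathbb C^2\oplus E$. Call $f$ *special at $z$* if $f\in\mathfrak m_z^d$ and its class modulo $\mathfrak m_z^{d+1}$ is $c$.

Suppose first that $f$ is special at some $z$. By Lemma 3, $\Phi(f)$ is a section of a flat vector bundle $N$. Let $F$ be one of its coordinates in a horizontal frame near $z$, so that $\{f,F\}=0$. The lowest homogeneous Taylor term of $F$ commutes with $c$ on $T_zY$. By Lemma 4 it equals $\lambda c^j$ for some $\lambda$ and $j$. Subtracting $\lambda f^j$ and repeating, we find that the Taylor series of $F$ lies in $\mathbb C[[f]]$. So $W(f)$, a section of the vector bundle $\Omega^2\otimes N$, has zero Taylor series at $z$. Since $Y_0$ is irreducible, $W(f)=0$.

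Now let $f$ be arbitrary, and choose distinct points $z_0,\dots,z_{k+1}$. By the Chinese remainder theorem, there are $g_i\in A$ such that $f+g_i$ is special at $z_i$ and $g_i\in\mathfrak m_{z_j}^{d+1}$ for $j\ne i$. The map $W$ is polynomial of degree $k+1$, so its $(k+2)$-fold finite differences vanish:
$$\sum_{I\subset\{0,\dots,k+1\}}(-1)^{|I|}\,W\Big(f+\sum_{i\in I}g_i\Big)=0 .$$
If $I\neq\emptyset$, the argument is special at $z_i$ for any $i\in I$, so that term is zero. Only $W(f)$ remains. $\square$

### Dividing by $df$ and integrating

Fix $U$, and take $N$ as in Lemma 3. Regard $\Phi|_U\in N\otimes\mathbb C[U]$ as a section of the pullback of $N$ to $Y_0\times U$. We prove by induction on $k$ that any such section, homogeneous of degree $k$ and satisfying $df\wedge\nabla\Phi(f)=0$, has the form in (a). A section of degree $-1$ is zero, which starts the induction.

The map $U\to T_z^*Y$ is onto for every $z$. So the set $Z=\{(z,f):d_zf=0\}$ has codimension $d\ge2$ in $Y_0\times U$. Outside $Z$, the wedge identity says that
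$$\nabla\Phi(f)=df\otimes\Psi(f)\tag{2}$$
for a unique regular section $\Psi$. By (F2), $\Psi$ extends to an element of $N\otimes\mathbb C[U]$, which is homogeneous of degree $k-1$.

Applying $\nabla$ to (2) gives $df\wedge\nabla\Psi(f)=0$. By induction, $\Psi(f)=\sum_{j=0}^{k-1}f^jR_j(f)$, where $R_j:U\to N^\nabla$ is homogeneous of degree $k-1-j$. Put $Q_j=R_{j-1}/j$ for $1\le j\le k$. By (2),
$$Q_0(f):=\Phi(f)-\sum_{j=1}^kf^jQ_j(f)$$
is horizontal. This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 4. The companion theorems

Nothing in this section is needed for Theorem 1. Let $V\neq0$ be a symplectic vector space, and put
$$V_0=\Big\{(w_1,\dots,w_n)\in V^n:\sum w_i=0\Big\},\qquad X_0=V_0/S_n.$$

**Corollary 6** ([ES1, Theorem 1.1.8]). *The traces on $\mathcal O(X_0)$ are the multiples of evaluation at the origin.*

*Proof.* Evaluation is a trace because $V_0$ has no nonzero invariant linear functions. Since $HP_0(\mathcal O(X_0))$ is graded, it remains to show that a trace $\tau$ concentrated in a degree $r>0$ is zero. Extend $\tau$ to $\mathbb C[[V_0]]$ by averaging over $S_n$.

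Take $Y=(\mathbb C^\times)^d$, with the symplectic form induced by $\exp:V=\mathbb C^d\to Y$. Then $A$ has the basis $e^\alpha$, $\alpha\in\mathbb Z^d\subset V^*$, with $\{e^\alpha,e^\beta\}=\{\alpha,\beta\}e^{\alpha+\beta}$. Its traces are the multiples of the constant term $\phi$. The orthogonal splitting $V^n=V\oplus V_0$ gives an $S_n$-equivariant Poisson map
$$A^{\otimes n}\to A\otimes\mathbb C[[V_0]],\qquad e^{\alpha_1}\otimes\cdots\otimes e^{\alpha_n}\mapsto e^{\sum\alpha_i}\otimes e^{\ell},\qquad\ell=\sum\alpha_i(w_i),$$
where the bracket on the factor $A$ in the target is divided by $n$. Pulling back $\phi\otimes\tau$ gives a trace on $\mathcal O(S^nY)$. When $\sum\alpha_i=0$, its value on $e^{\alpha_1}\&\cdots\&e^{\alpha_n}$ is $\tau(\ell^r)/r!$.

A product of moments takes values in $[0,1]$ on these elements. By Theorem 1, every trace is therefore bounded on them. Multiplying all the $\alpha_i$ by a large integer shows that $\tau(\ell^r)=0$. These $\ell$ are Zariski dense in $V_0^*$, so $\tau=0$. $\square$

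The last statement concerns D-modules, and here we use their standard formalism [HTT]. For a Poisson variety $X$, embedded locally in a smooth variety, $M(X)$ is the quotient of the ambient differential operators by the right ideal generated by the equations of $X$ and by lifts of its Hamiltonian fields. If $X$ is affine and $\pi$ is the map to a point, the definition gives $H^0\pi_*M(X)=HP_0(\mathcal O(X))$.

Now let $(Y,\omega)$ be symplectic but not necessarily affine. For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, let $q_\lambda:Y^l\to S^nY$ be the finite map $(z_j)\mapsto\sum\lambda_j[z_j]$. Let $G_\lambda\subset S_l$ be the group permuting equal parts.

**Corollary 7** ([ES1, Theorem 1.2.1]). $\ M(S^nY)\cong\bigoplus_{\lambda\vdash n}(q_{\lambda*}\Omega_{Y^l})^{G_\lambda}$, *where $\Omega$ denotes the right D-module of top forms.*

*Proof.* The map $q_\lambda$ is Poisson for the form $\bigoplus_j\lambda_j\omega$. The corresponding volume form gives a section of the $\lambda$-summand that is killed by the equations of $S^nY$ and by Hamiltonian fields. Sending $1$ to these sections defines a map $\theta$ from the left side to the right. We show by induction on $n$ that it is an isomorphism.

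For a function $H$ of ambient coordinates $a_i$, we have the operator identity $\xi_H=\sum_i\xi_{a_i}\circ\partial_iH$ on $X$. So only the Hamiltonian fields of coordinates are needed to define $M(X)$, whether algebraically or analytically. Consequently $M$ commutes with analytification and takes products to external products.

Near a cycle $\sum n_j[z_j]$ with distinct $z_j$, the space $S^nY$ is a product $\prod S^{n_j}B_j$ for disjoint Darboux balls $B_j$. Sorting the parts of $\lambda$ by ball identifies $\theta^{\rm an}$ with the external product of the corresponding maps for the factors. Analytification is exact and faithful on coherent D-modules. We may therefore assume that $Y=V$ and, by induction, that $\theta$ is an isomorphism off the small diagonal.

Splitting off the centre of mass gives $S^nV=V\times X_0$ and $\theta=\mathrm{id}_{\Omega_V}\boxtimes\theta_0$, where
$$\theta_0:M(X_0)\to L=\bigoplus_\lambda(q_{\lambda*}\Omega_{V_\lambda})^{G_\lambda},\qquad V_\lambda=\Big\{w\in V^l:\sum\lambda_jw_j=0\Big\}.$$
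The cone $C$ of $\theta_0$ is supported at the origin and has cohomology only in degrees $-1$ and $0$. The direct image of $\Omega_{V_\lambda}$ to a point is $\mathbb C$ in the even degree $-\dim V_\lambda$. Hence $H^{-1}\pi_*L=0$, and $H^0\pi_*L=\mathbb C$ comes from $\lambda=(n)$. We obtain an exact sequence
$$0\to H^{-1}\pi_*C\to HP_0(\mathcal O(X_0))\to\mathbb C\to H^0\pi_*C\to0 .$$
The middle map is evaluation at the origin, which is bijective by Corollary 6. By Kashiwara's theorem, $\pi_*$ is an exact equivalence from D-modules supported at a point to vector spaces. So $C=0$. $\square$
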